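\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage,mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand\ot{\otimes}
\newcommand\eps{\varepsilon}
\newcommand\op{\mathrm{op}}
\newcommand\one{\mathbf{1}}
\newcommand\uH{\underline{H}}
\newcommand\tX{\widetilde{X}}
\newcommand\tY{\widetilde{Y}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}

\title{Hopf-Galois ambiskew polynomial rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bichon and Garc\'ia Iglesias determined when a Hopf-Galois structure passes from an
algebra to a generalized ambiskew ring over it, with skew-primitive variables, and they
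identified the Hopf algebra of the extension. We give a short proof of both results in
full generality. The main point is that the bracket relation need not be computed, since
it is forced by one of the Hopf-Galois axioms. The Hopf algebra is then read off from the
coefficients of the structure map.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $k$ and a $k$-algebra $R$. An ambiskew extension of $R$ is built from three
ingredients:
\begin{enumerate}
\item algebra automorphisms $\tau,\omega$ of $R$ with $\tau\omega=\omega\tau$;
\item an element $c\in R$ that is $\tau\omega$-central, meaning that
$cr=\tau\omega(r)c$ for all $r\in R$;
\item a nonzero scalar $\xi$.
\end{enumerate}
Adjoining to $R$ two variables $X,Y$ subject to
\begin{align}\label{eqn:relations}
Xr&=\tau(r)X, & Yr&=\omega(r)Y, & XY-\xi YX&=c \qquad (r\in R)
\end{align}
produces the \emph{generalized ambiskew polynomial algebra}
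$A=A(R,X,Y,\tau,\omega,c,\xi)$ of \cite{JW}.

Hopf algebra structures on $A$ with skew-primitive $X,Y$ were described, when
$\omega=\tau^{-1}$, by Hartwig \cite{Ha} for commutative $R$ and by Brown-Macauley
\cite{BM} for any $R$. Bichon and Garc\'ia Iglesias \cite{BG} allowed arbitrary
$\omega$, and replaced Hopf algebras with the Hopf-Galois objects of \cite{KT}. By work
of Grunspan \cite{Gr} and Schauenburg \cite{Sc}, such an object is encoded by an algebra
map $\mu\colon R\to R\ot R^{\op}\ot R$, from which one recovers the coacting Hopf algebra
$\uH(R)$. The main result of \cite{BG} and its companion are:
\begin{enumerate}[label=(\Alph*)]
\item\label{itemA} A necessary and sufficient condition \cite[Theorem 4.1]{BG}, given
group-like elements $g,h\in R$, for $\mu$ to extend to a Hopf-Galois structure on $A$
with
\begin{align}\label{eqn:muXY}
\begin{split}
\mu(X)&=X\ot 1\ot 1-g\ot g^{-1}X\ot 1+g\ot g^{-1}\ot X,\\
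\mu(Y)&=Y\ot 1\ot 1-h\ot h^{-1}Y\ot 1+h\ot h^{-1}\ot Y.
\end{split}
\end{align}
\item\label{itemB} An explicit presentation \cite[Theorem 5.3]{BG} of $\uH(A)$ as a
generalized ambiskew polynomial algebra over $\uH(R)$.
\end{enumerate}

The work in \ref{itemA} lies in the last relation of \eqref{eqn:relations}. In \cite{BG},
four characters of the group of group-like elements are introduced, and then
$\mu(X)\mu(Y)$ and $\mu(Y)\mu(X)$ are expanded into nine terms each, which are reordered
and matched. The proof of \ref{itemB} there rests on a separate extension theorem for Hopf
algebras. It checks the hypotheses of that theorem, constructs a coaction, inverts the
Galois map by means of a second bracket expansion, and compares two Galois structures. We
know of no other proof. The closest later result is the criterion of Zheng-Zhang
\cite[Theorem 2.8]{ZZ} for Ore extensions, an analogue of Panov's theorem \cite{Pa}. It is
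also proved by direct expansion, and deducing \ref{itemA} from it would require checking
its hypotheses for the Ore extension $R[X;\tau]\subset A$.

In this article we replace both bracket expansions by one observation. Write
\eqref{eqn:muXY} as
\[
\mu(X)=X\ot1\ot1+g\ot E,\qquad \mu(Y)=Y\ot1\ot1+h\ot F.
\]
Once two visible cross terms vanish, the $\xi$-bracket of these elements has the shape
$c\ot1\ot1+gh\ot v$. Multiplying its first two tensor factors must give $1\ot c$, and this
determines $v$, because $gh$ is invertible. So $E$ and $F$ are never multiplied out. This
settles \ref{itemA}, and the value of $v$ is also the bracket relation needed for
\ref{itemB}. We then find $\uH(A)$ directly inside $A^{\op}\ot A$, with no auxiliary Hopf
structure, coaction or Galois map to construct.

Several ingredients are not ours. The statements, the elements $E,F$, and the comparison
of coefficients that handles the first two relations of \eqref{eqn:relations} come from
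\cite{BG}. An expansion like \eqref{eqn:bracket} below occurs in the proof of
\cite[Theorem 5.3]{BG}, for abstract generators on which the bracket relation has been
imposed. Lemma \ref{lem:coefficients} is a standard fact about Hopf-Galois objects, and we
include its proof.

Section \ref{sec:hopf-galois} contains the definitions and two short lemmas. Item
\ref{itemA} is Theorem \ref{thm:main} in Section \ref{sec:extension}, and item \ref{itemB}
is Theorem \ref{thm:HA} in Section \ref{sec:HA}. Among the examples in Section
\ref{sec:examples} we recover the extension theorem for Hopf algebras
\cite[Theorem 3.1]{BG}. No result of \cite{BG} or \cite{ZZ} is used in the proofs.

\subsection*{Notation and conventions}
Tensor products are taken over $k$. For an algebra $B$, with multiplication $m$, we put
$B^{(2)}=B^{\op}\ot B$, with unit $\one=1\ot1$, and $B^{(3)}=B\ot B^{(2)}$. If
$\phi\in\Aut B$, subscripts list the factors of $B^{(3)}$ on which $\phi$ acts; for
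instance $\phi_{12}=\phi\ot\phi\ot\id$.

The algebra $A$ is the iterated Ore extension $R[X;\tau][Y;\omega,\delta]$, where
$\omega(X)=\xi^{-1}X$, $\delta(R)=0$ and $\delta(X)=-\xi^{-1}c$; see \cite{JW}. Hence the
monomials $X^aY^b$, $a,b\geq0$, form a basis of $A$ as a left $R$-module. They also form a
basis on the right, as $X^aY^br=\tau^a\omega^b(r)X^aY^b$.

\section{Hopf-Galois algebras and lifts}\label{sec:hopf-galois}

\subsection{Definitions}
Let $B$ be an algebra. We say that $t\in B^{(3)}$ \emph{lifts} $b\in B$ if
\[
(m\ot\id)(t)=1\ot b \qquad\text{and}\qquad (\id\ot m)(t)=b\ot 1.
\]
In these terms the quantum torsors of \cite{Gr,Sc}, for which we keep the terminology of
\cite{BG}, are defined as follows.

\begin{definition}
A Hopf-Galois structure on an algebra $R\neq0$ is an algebra map $\mu\colon R\to R^{(3)}$
such that $\mu(r)$ lifts $r$ for every $r\in R$, and
\begin{equation}\label{eqn:coass}
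(\mu\ot\id\ot\id)\mu=(\id\ot\id\ot\mu)\mu.
\end{equation}
The pair $(R,\mu)$ is then called a Hopf-Galois algebra.
\end{definition}

The units $g\in R$ with $\mu(g)=g\ot g^{-1}\ot g$ are called \emph{group-like} and form a
group $G_0(R)$. Such a $g$ is \emph{quasi-central} if for each $x\in G_0(R)$ there is
$\chi(x)\in k^*$ with $xg=\chi(x)gx$; the map $\chi$ is then automatically a character.

For a unit $u$ and an element $b$ of any algebra $B$, put
\[
\psi_u(b)=u^{-1}\ot b-u^{-1}b\ot 1\in B^{(2)}.
\]
If $u\in G_0(R)$, then $r\in R$ is \emph{$(u,1)$-skew primitive} when
$\mu(r)=r\ot\one+u\ot\psi_u(r)$.

\begin{lemma}\label{lem:lifts}
Let $B$ be an algebra and $b,b'\in B$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $t$ lifts $b$ and $t'$ lifts $b'$, then $tt'$ lifts $bb'$, and $t+\nu t'$ lifts
$b+\nu b'$ for $\nu\in k$.
\item Let $u\in B$ be a unit and $v\in B^{(2)}$. Then $b\ot\one+u\ot v$ lifts $b$ if and
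only if $v=\psi_u(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit summation signs. (a) Linearity is clear. If $t=x\ot y\ot z$ and
$t'=x'\ot y'\ot z'$, then $tt'=xx'\ot y'y\ot zz'$, and
\[
xx'y'y\ot zz'=xy\ot zb'=1\ot bb',\qquad xx'\ot y'yzz'=bx'\ot y'z'=bb'\ot1.
\]
(b) For $v=y\ot z$, the first condition on a lift is $b\ot1+uy\ot z=1\ot b$, that is,
$v=\psi_u(b)$. The second one then holds because $m(\psi_u(b))=0$.
\end{proof}

\subsection{The associated Hopf algebra}
This subsection is not needed for Theorem \ref{thm:main}. It recalls what $\uH(R)$ is.

\begin{theorem}[Grunspan-Schauenburg, {\cite[Theorem 3.4]{Sc}}]\label{thm:GS}
For a Hopf-Galois algebra $(R,\mu)$, the space
\begin{equation}\label{eqn:HR}
\uH(R)=\Big\{v=\sum x_i\ot y_i\in R^{(2)} \ :\ \sum (x_i\ot\one)\mu(y_i)=1\ot v\Big\}
\end{equation}
is a subalgebra of $R^{(2)}$, and is a Hopf algebra with $\Delta=\id\ot\mu$ and $\eps=m$.
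Moreover $\mu(R)\subset R\ot\uH(R)$, and this coaction makes $R$ a right $\uH(R)$-Galois
object.
\end{theorem}

By the \emph{coefficients} of a linear map $\rho\colon R\to R\ot R^{(2)}$ we mean the
elements $(f\ot\id)\rho(r)\in R^{(2)}$, where $r\in R$ and $f\colon R\to k$ is linear.

\begin{lemma}\label{lem:coefficients}
The coefficients of $\mu$ span $\uH(R)$.
\end{lemma}

\begin{proof}
They lie in $\uH(R)$ since $\mu(R)\subset R\ot\uH(R)$. Conversely, choose $f$ with
$f(1)=1$. Applying $f\ot\id$ to the equation in \eqref{eqn:HR} gives
$v=\sum(f_i\ot\id)\mu(y_i)$, where $f_i(r)=f(x_ir)$.
\end{proof}

\section{Ambiskew extensions of Hopf-Galois algebras}\label{sec:extension}

From now on $(R,\mu)$ is a Hopf-Galois algebra, $A=A(R,X,Y,\tau,\omega,c,\xi)$ is any
generalized ambiskew polynomial algebra over it, and $g,h\in G_0(R)$. We write
$\gamma(r)=grg^{-1}$ and $\eta(r)=hrh^{-1}$.

\begin{theorem}[Bichon-Garc\'ia Iglesias, {\cite[Theorem 4.1]{BG}}]\label{thm:main}
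The map $\mu$ extends to a Hopf-Galois structure on $A$ satisfying \eqref{eqn:muXY} if and
only if the following conditions hold.
\begin{enumerate}
\item $\mu\tau=\tau_1\mu=\tau_{123}\mu$ and $\mu\omega=\omega_1\mu=\omega_{123}\mu$.
\item $\gamma_{12}\mu=\tau_{12}\mu$ and $\eta_{12}\mu=\omega_{12}\mu$, and $g,h$ are
quasi-central.
\item $\tau(h)=\xi h$ and $\omega(g)=\xi^{-1}g$.
\item $c$ is $(gh,1)$-skew primitive.
\end{enumerate}
The extension is unique.
\end{theorem}

\begin{proof}
Put $E=\psi_g(X)$ and $F=\psi_h(Y)$, which are nonzero elements of $A^{(2)}$. The
right-hand sides of \eqref{eqn:muXY} are
\[
\tX=X\ot\one+g\ot E,\qquad \tY=Y\ot\one+h\ot F,
\]
and they lift $X$ and $Y$ by Lemma \ref{lem:lifts}(b). There is at most one algebra map
$A\to A^{(3)}$ that extends $\mu$ and sends $X,Y$ to $\tX,\tY$. It exists exactly when
these values respect the relations \eqref{eqn:relations}.

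\smallskip

$\diamondsuit$ \emph{The commutation relations.}
Let $\hat g=g\ot g^{-1}\ot1$. The middle factor of $R^{(3)}$ being opposite, conjugation
by $\hat g$ is $\gamma_{12}$. So the three summands $s$ of
\[
\tX=X\ot1\ot1-(1\ot X\ot1)\hat g+(1\ot1\ot X)\hat g
\]
satisfy $st=\phi(t)s$ for $t\in R^{(3)}$, with $\phi=\tau_1$, $\tau_2^{-1}\gamma_{12}$ and
$\tau_3\gamma_{12}$ respectively. The monomial basis of $A$ shows that these summands are
left linearly independent over $R^{(3)}$. Hence $\tX\mu(r)=\mu(\tau(r))\tX$ for all
$r\in R$ if and only if
\begin{equation}\label{eqn:chain}
\mu\tau=\tau_1\mu=\tau_2^{-1}\gamma_{12}\mu=\tau_3\gamma_{12}\mu.
\end{equation}
The middle equality says that $\gamma_{12}\mu=\tau_{12}\mu$, and it turns the last term
into $\tau_{123}\mu$. Moreover \eqref{eqn:chain} forces $g$ to be quasi-central: at
$x\in G_0(R)$, its second and fourth terms are nonzero pure tensors with middle factors
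$x^{-1}$ and $gx^{-1}g^{-1}$, which must be proportional. The same applies to $\tY$. Thus
the first two relations of \eqref{eqn:relations} are respected if and only if (1) and (2)
hold.

\smallskip

$\diamondsuit$ \emph{The bracket relation.}
Assume (1) and (2). Then $gh=\lambda hg$ for some $\lambda\in k^*$, so
\begin{align}\label{eqn:bracket}
\begin{split}
\tX\tY-\xi\tY\tX={}&c\ot\one+gh\ot(EF-\xi\lambda^{-1}FE)\\
&+(\tau(h)-\xi h)X\ot F+(g-\xi\omega(g))Y\ot E.
\end{split}
\end{align}
This can equal $\mu(c)\in R\ot A^{(2)}$ only if both terms on the second line vanish,
which is (3). Assume (3). By Lemma \ref{lem:lifts}(a) the left-hand side lifts
$XY-\xi YX=c$, so Lemma \ref{lem:lifts}(b) gives
\begin{equation}\label{eqn:EF}
EF-\xi\lambda^{-1}FE=\psi_{gh}(c).
\end{equation}
Therefore \eqref{eqn:bracket} equals $\mu(c)$ if and only if (4) holds.

\smallskip

$\diamondsuit$ \emph{The axioms.}
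We have shown that the algebra map $\mu\colon A\to A^{(3)}$ exists if and only if (1)--(4)
hold. It is then a Hopf-Galois structure. Indeed, $\mu(a)$ lifts $a$ for
$a\in R\cup\{X,Y\}$, hence for all $a\in A$ by Lemma \ref{lem:lifts}(a). The two sides of
\eqref{eqn:coass} are algebra maps that agree on $R$. With $g'=g^{-1}\ot g$ we have
$\mu(g)=g\ot g'$ and
\begin{equation}\label{eqn:DeltaE}
(\id\ot\mu)(E)=g^{-1}\ot\tX-g^{-1}X\ot1\ot\one=E\ot\one+g'\ot E,
\end{equation}
so both sides send $X$ to $\tX\ot\one+g\ot g'\ot E$. They agree on $Y$ for the same
reason.
\end{proof}

\section{The Hopf algebra of an ambiskew extension}\label{sec:HA}

Assume that conditions (1)--(4) hold, and let $H=\uH(R)$. We keep the notation $E$, $F$,
$\lambda$, $g'$ of the previous proof and set
\[
h'=h^{-1}\ot h,\qquad \tau'=\gamma\ot\tau,\qquad \omega'=\eta\ot\omega,\qquad
c'=\psi_{gh}(c),\qquad \xi'=\xi\lambda^{-1}.
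\]
Here $\tau',\omega'$ are automorphisms of $R^{(2)}$, and they commute because
$gh=\lambda hg$ and $\tau\omega=\omega\tau$.

\begin{theorem}[Bichon-Garc\'ia Iglesias, {\cite[Theorem 5.3]{BG}}]\label{thm:HA}
The maps $\tau',\omega'$ restrict to automorphisms of $H$, the element $c'$ is a
$\tau'\omega'$-central element of $H$, and
\[
\uH(A)\simeq A(H,E,F,\tau',\omega',c',\xi').
\]
This is an isomorphism of Hopf algebras, for a Hopf structure on the right-hand side that
extends that of $H$ and satisfies $\Delta(E)=E\ot\one+g'\ot E$ and
$\Delta(F)=F\ot\one+h'\ot F$.
\end{theorem}

\begin{proof}
\textsl{Step 1: generators.}
By construction $H$ is a Hopf subalgebra of $\uH(A)$. Since
$g\ot E=\mu(X)-X\ot\one$ lies in $A\ot\uH(A)$, we have $E\in\uH(A)$, and $\Delta(E)$ is
given by \eqref{eqn:DeltaE}; likewise for $F$. Let $K$ be the subalgebra generated by $H$,
$E$ and $F$. Then $\mu$ sends $R$, $X$, $Y$, and hence all of $A$, into $A\ot K$. By Lemma
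\ref{lem:coefficients}, $K=\uH(A)$.

\smallskip

\textsl{Step 2: relations.}
By \eqref{eqn:chain}, $\mu\tau=\tau_1\mu=(\gamma\ot\tau')\mu$. The coefficients of the
first map span $H$ and those of the last span $\tau'(H)$, so $\tau'(H)=H$. Write
$\mu(r)=\sum r_i\ot v_i$. In the identity $\tX\mu(r)=\mu(\tau(r))\tX$ the contributions of
$X\ot\one$ cancel, and what remains is
\[
\sum gr_i\ot Ev_i=\sum gr_i\ot\tau'(v_i)E.
\]
Cancelling $g$ and applying Lemma \ref{lem:coefficients}, we get $Ev=\tau'(v)E$ for all
$v\in H$. In the same way, $\omega'(H)=H$ and $Fv=\omega'(v)F$. The relation
$EF-\xi'FE=c'$ is \eqref{eqn:EF}. These three relations give $c'v=\tau'\omega'(v)c'$, and
$c'\in H$ because $gh\ot c'=\mu(c)-c\ot\one\in R\ot H$. So the generalized ambiskew
polynomial algebra in the statement is defined, and it maps onto $\uH(A)$.

\smallskip

\textsl{Step 3: injectivity.}
The elements $1\ot X^aY^b$ form a basis of $A^{(2)}$ as a left module over
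$A^{\op}\ot R$, and
\[
E^aF^b\in (g^ah^b)^{-1}\ot X^aY^b+\sum_{i+j<a+b}A^{\op}\ot X^iY^j.
\]
The leading coefficients are units, so the $E^aF^b$ are left linearly independent over
$A^{\op}\ot R$, and in particular over $H$. The surjection of Step 2 is therefore
bijective, and we transport the Hopf structure of $\uH(A)$ along it.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The case of a Hopf algebra}
Let $R$ be a Hopf algebra, with $\Delta(r)=r_{(1)}\ot r_{(2)}$, and let $g,h$ lie in its
group $G(R)$ of group-like elements in the usual sense. The formula
$\mu(r)=r_{(1)}\ot S(r_{(2)})\ot r_{(3)}$ defines a Hopf-Galois structure on $R$. In the
other direction, a Hopf-Galois algebra with a character $\eps$ is a Hopf algebra with
counit $\eps$ and $\Delta=(\id\ot\eps\ot\id)\mu$, see \cite{Sk}. The theorem on which the
original proof of \ref{itemB} depends now becomes a consequence of Theorem \ref{thm:main}.

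\begin{corollary}[{\cite[Theorem 3.1]{BG}}]
The Hopf structure of $R$ extends to $A$, with $\Delta(X)=X\ot1+g\ot X$ and
$\Delta(Y)=Y\ot1+h\ot Y$, if and only if $\Delta(c)=c\ot1+gh\ot c$ and there are
characters $\alpha,\beta$ of $R$ with $\alpha(h)=\xi=\beta(g)^{-1}$ and
\begin{align}\label{eqn:winding}
\tau(r)&=\alpha(r_{(1)})r_{(2)}=\gamma(r_{(1)})\alpha(r_{(2)}), &
\omega(r)&=\beta(r_{(1)})r_{(2)}=\eta(r_{(1)})\beta(r_{(2)}).
\end{align}
In that case $\alpha*\beta=\beta*\alpha$, and $g,h$ are central in $G(R)$.
\end{corollary}

\begin{proof}
If the Hopf structure extends, then $\eps(c)=0$, and the Hopf-Galois structure of $A$
satisfies \eqref{eqn:muXY}. Put $\alpha=\eps\tau$ and $\beta=\eps\omega$. Applying
$\eps\ot\eps\ot\id$ and $\id\ot\eps\ot\eps$ to \eqref{eqn:chain} gives \eqref{eqn:winding}
for $\tau$, and similarly for $\omega$. Applying $\eps$ to (3) and $\id\ot\eps\ot\id$ to
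(4) gives the other conditions.

Conversely, the two expressions for $\tau$ give $\mu\tau=\tau_1\mu$ and
$\mu\tau=\tau_3\gamma_{12}\mu$. The second one also gives
\[
\tau(r_{(1)})\ot\tau(S(r_{(2)}))
=\alpha\big(r_{(2)}S(r_{(3)})\big)\,\gamma(r_{(1)})\ot\gamma(S(r_{(4)}))
=\gamma(r_{(1)})\ot\gamma(S(r_{(2)})),
\]
whence $\tau_{12}\mu=\gamma_{12}\mu$. So \eqref{eqn:chain} holds, as does its analogue for
$\omega$, and (1) and (2) follow. The values $\alpha(h)$, $\beta(g)$ give (3). The formula
for $\Delta(c)$ gives $\eps(c)=0$ and $S(c)=-(gh)^{-1}c$, hence (4). Thus $A$ is a
Hopf-Galois algebra, and $\eps$ extends to a character of $A$ that kills $X$ and $Y$. Then
$(\id\ot\eps\ot\id)\mu$ is the required comultiplication.

For the last assertion, apply $\eps$ to $\tau\omega=\omega\tau$, and evaluate
\eqref{eqn:winding} on $G(R)$.
\end{proof}

\subsection{The case $R=k[T^{\pm1}]$}
We end with a family from \cite[Section 6]{BG}. Let $T$ be group-like, $g=h=T$,
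$\tau(T)=\xi T$, $\omega=\tau^{-1}$ and $c=a+bT^2$ with $a,b\in k$. Conditions (1)--(3)
are checked on $T$. Put $L=T^{-1}\ot T$. Then $\psi_{T^2}(1)=0$ and
$\psi_{T^2}(T^2)=L^2-\one$, which gives (4). By Theorem \ref{thm:HA}, $\uH(A)$ has
generators $L^{\pm1},E,F$ and relations
\[
EL=\xi LE,\qquad FL=\xi^{-1}LF,\qquad EF-\xi FE=b(L^2-\one),
\]
whatever the value of $a$. For $b\neq0$ and $\xi=q^{-2}\neq1$ this is
$U_q(\mathfrak{sl}_2)$.

\end{document}
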